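\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nul}{null}

\begin{document}

\title{Nonorientable surfaces in thickened 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mod 2 homology class of a 3-manifold $M$ can have a smooth representative in $M\times I$ of smaller genus than every representative in $M$. This disproves a conjecture of Levine, Ruberman and Strle.

For each $r\ge1$ we construct a closed hyperbolic 3-manifold $M$ with $H_1(M;\zz)\cong\zz/2$ in which the least genus of a closed nonorientable surface is $8r+1$, while $M\times I$ contains an essential surface of genus $7r+1$.

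The examples come from ribbon surfaces bounded by links whose diagrams consist of clasps. The Gordon--Litherland pairing, as extended to surfaces in the 4-ball by Owens and Strle, bounds the saving in genus and determines the normal Euler number.
\end{abstract}

\maketitle

\section{Introduction}

Thickening a 3-manifold $M$ by the interval $I=[0,1]$ does not allow orientable surfaces to become simpler. A surface in $M\times I$ projects to a singular surface in $M$, and Gabai \cite[Corollary 6.18]{gabai} showed that singular and embedded surfaces define the same Thurston norm. This argument fails for nonorientable surfaces. The nonzero class in $H_2(L(2k,q);\zz/2)$ is always represented by a singular projective plane, but by Bredon and Wood \cite{bw} an embedded representative may need arbitrarily large genus. Here the \emph{genus} of a connected nonorientable surface is its number of crosscaps, and a closed surface is \emph{essential} if its mod 2 homology class is nonzero.

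Levine, Ruberman and Strle \cite{lrs} used Heegaard Floer correction terms to prove that, nevertheless, the least genus of a smooth essential surface in $L(2k,q)\times I$ equals the least genus in $L(2k,q)$. They conjectured that the analogous statement holds for every 3-manifold. The three-dimensional quantity is equivalent to the $\zz/2$-Thurston norm, which gives lower bounds on the size of triangulations \cite{jrt,nw}. To our knowledge, no example was known in which the two quantities differ.

We show that the conjecture is false. The first step is a version of the problem for curves on the boundary of a handlebody. For a solid torus the two genera agree, as one sees by capping off and applying \cite{lrs}; see \cite{fg} for related results on locally flat M\"obius bands. In genus four they no longer agree.

\begin{maintheorem}\label{thm:handlebody}
For each $r\ge1$ there is a simple closed curve $c$ on the boundary of an orientable handlebody $H$ of genus $4r$, with $[c]\neq0$ in $H_1(H;\zz)$, such that the least genus of a connected surface in $H$ bounded by $c$ is $8r$, while $c\times\{1/2\}$ bounds a smooth connected surface of genus $7r$ in $H\times I$.
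\end{maintheorem}

We then close up these examples without losing the gap.

\begin{maintheorem}\label{thm:closed}
Let $r\ge1$, and let $e$ be an integer with $|e|\le 2r$ and $e\equiv2r\pmod 4$. There is a closed oriented hyperbolic 3-manifold $M$ with $H_1(M;\zz)\cong\zz/2$ such that
\begin{enumerate}
\item the least genus of a closed nonorientable surface embedded in $M$ is $8r+1$;
\item $M\times I$ contains a smoothly embedded essential nonorientable surface of genus $7r+1$ and normal Euler number $e$.
\end{enumerate}
\end{maintheorem}

Thus the gap can grow linearly with the genus, even for surfaces of Euler number zero. We do not determine the least genus in $M\times I$ for these manifolds, and we do not know whether the ratio of the two genera can be arbitrarily large.

Our starting point is the idea of Owens and Strle \cite{os} that the Gordon--Litherland calculus \cite{gl} applies to the projection of any surface in the 4-ball, with \emph{disoriented} chains in place of ordinary ones. This allows embedded and ribbon-immersed surfaces with the same boundary to be compared through a single bilinear form. To a link diagram $D$ made of $k$ clasps, as in Figure~\ref{fig:diagram}, we associate a handlebody $H_D$, a curve system $c_D\subset\partial H_D$ and a form $Q_D$ of rank $k$. The best surface in $H_D$ bounded by $c_D$ has Euler characteristic $1-2k$. Each surface $G\subset B^4$ bounded by the link gives a surface $F_G\subset H_D\times I$ with the same boundary. The nullity of $Q_D$ limits how much better $F_G$ can be, and the signature of $Q_D$ gives its Euler number.

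\begin{maintheorem}\label{thm:pairing}
Let $D$ be a clasp diagram with $k$ clasps, and let $G\subset B^4$ be a surface without closed components bounded by the link of $D$. Then
$$\chi(F_G)-(1-2k)=\chi(G)-1\le\nul Q_D.$$
If equality holds and $G$ is ribbon, then the relative normal Euler number of $F_G$ is
$$e(F_G)=\pm\big(\tr Q_D-2\sigma(Q_D)\big),$$
where the sign depends only on orientation conventions.
\end{maintheorem}

The inequality is a form of the classical nullity bound of Murasugi \cite{mur} and Kauffman--Taylor \cite{kt}. Its role is to tell us where to look. The smallest degenerate $Q_D$ has rank four, and the corresponding link does bound a ribbon surface attaining the bound. Once this diagram is known, the genus counts in Theorem~\ref{thm:handlebody} are elementary.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[thick]
\foreach \y in {0,1}{
 \draw (1,\y) .. controls (1,\y+0.5) and (0,\y+0.5) .. (0,\y+1);
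 \draw[white,line width=6pt] (0,\y) .. controls (0,\y+0.5) and (1,\y+0.5) .. (1,\y+1);
 \draw (0,\y) .. controls (0,\y+0.5) and (1,\y+0.5) .. (1,\y+1);
}
\draw[->] (1.4,1)--(2.1,1);
\draw (2.5,0) .. controls (2.5,0.8) and (3.5,0.8) .. (3.5,0);
\draw (2.5,2) .. controls (2.5,1.2) and (3.5,1.2) .. (3.5,2);
\begin{scope}[xshift=6cm]
\draw (0,0) rectangle (0.8,2); \node at (0.4,1) {$1$};
\draw (1.3,0) rectangle (2.1,2); \node at (1.7,1) {$2$};
\draw (2.8,1.2) rectangle (4.8,2); \node at (3.8,1.6) {$3$};
\draw (2.8,0) rectangle (4.8,0.8); \node at (3.8,0.4) {$4$};
\draw (0.8,1.8)--(1.3,1.8) (0.8,0.2)--(1.3,0.2);
\draw (2.1,1.8)--(2.8,1.8) (2.1,0.2)--(2.8,0.2);
\draw (3,0.8)--(3,1.2) (4.6,0.8)--(4.6,1.2);
\draw[rounded corners] (4.8,1.8)--(5.2,1.8)--(5.2,2.5)--(-0.4,2.5)--(-0.4,1.8)--(0,1.8);
\draw[rounded corners] (4.8,0.2)--(5.2,0.2)--(5.2,-0.5)--(-0.4,-0.5)--(-0.4,0.2)--(0,0.2);
\end{scope}
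\end{tikzpicture}
\caption{{\bf A clasp diagram.} On the left, a clasp and its opening. On the right, the diagram $D_1$. Each box holds a copy of the same clasp, rotated so that it runs along the long side of the box.}
\label{fig:diagram}
\end{figure}

Section~\ref{sec:clasp} constructs the pair $(H_D,c_D)$ and the surfaces $F_G$. Section~\ref{sec:pairing} defines $Q_D$ and proves Theorem~\ref{thm:pairing}, and Section~\ref{sec:example} gives the diagrams that prove Theorem~\ref{thm:handlebody}. In Section~\ref{sec:double} we obtain closed counterexamples by doubling. In Section~\ref{sec:filling} we modify these by Dehn surgery to prove Theorem~\ref{thm:closed}.

\section{Clasp diagrams and curves on handlebodies}\label{sec:clasp}

We work in the smooth category and use Conway's notation for tangles \cite{conway}. Thus $[0]$ consists of two horizontal arcs, $[n]$ of $n$ horizontal half twists, and $[1/n]$ of $n$ vertical half twists. The sum of tangles is horizontal juxtaposition. The closure $\mathcal N(T)$ joins the two upper endpoints of $T$ and the two lower endpoints.

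A \emph{clasp} is a copy of the two-crossing diagram $[\pm1/2]$, possibly rotated in the plane. To \emph{open} it is to replace it by the correspondingly rotated copy of $[0]$.

\begin{definition}
A \emph{clasp diagram} is a link diagram $D\subset S^2$ whose crossings are partitioned into $k\ge1$ clasps, such that opening all the clasps leaves a single circle. Its link is denoted $L_D$.
\end{definition}

Regard $S^2$ as the boundary of a 3-ball $B$. Draw a given clasp vertically and choose a small round disk about each of its crossings. The diagram meets the boundary of each disk in four points, labelled SW, SE, NW, NE. The two overpasses run along the same diagonal. Identify the two disks by translation followed by reflection in that diagonal. For example, if the overpasses run from SW to NE, the identification preserves the labels SW and NE and exchanges SE with NW.

Attach to $B$ a 1-handle $D^2\times[0,1]$ whose product structure realizes this identification, and do the same for every clasp. The identifications reverse orientation, so the result is an orientable handlebody $H_D$ of genus $k$. Let $c_D\subset\partial H_D$ consist of the part of $D$ outside the small disks, together with four arcs $\{\mathrm{pt}\}\times[0,1]$ on each handle joining the marked points.

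\begin{lemma}\label{lem:arcs}
The part of $c_D$ belonging to a clasp consists of two arcs, each joining diagonally opposite endpoints of the clasp. One runs over the handle three times in the same direction, and the other runs over it once.
\end{lemma}

\begin{proof}
By symmetry we may suppose that the overpasses run from SW to NE. Start at the point SW of the lower disk. The handle leads to the upper SW, and the diagram leads from there to the lower NW. We then pass over the handle to the upper SE, along the diagram to the lower NE, and over the handle to the upper NE. The other arc runs over the handle from the lower SE to the upper NW.
\end{proof}

We first find the best surface in $H_D$. Cutting along handles in this way is a standard method for computing the genus of a word in a free group; compare \cite{culler}.

\begin{proposition}\label{prop:three}
The largest Euler characteristic of a properly embedded surface in $H_D$ with boundary $c_D$ and without closed components is $1-2k$.
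\end{proposition}

\begin{proof}
Let $S$ be such a surface, transverse to the cocores of the handles. If $S$ meets a cocore in circles, compress along an innermost one. This raises $\chi$ by 2 and creates at most one closed component, which we discard. The Euler characteristic has not decreased. We may therefore assume that $S$ meets each cocore in two arcs and is a product in each handle.

The two arcs determine a smoothing at both crossings of the clasp. Reflection in a diagonal exchanges the horizontal and vertical smoothings, so one crossing is smoothed each way. In either order, the effect is to open the clasp, and no small circle is created. Hence $S\cap B$ has a single boundary circle and no closed components, so $\chi(S\cap B)\le1$. There are two strips in each handle, so $\chi(S)=\chi(S\cap B)-2k\le1-2k$.

Equality is attained by choosing two disjoint strips in each handle and filling the resulting circle with a disk in $B$.
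\end{proof}

In $H_D\times I$ the strips may cross. Let $t$ be the coordinate on $I$. For a properly embedded surface $F\subset H_D\times I$ with boundary $c_D\times\{1/2\}$, let $e(F)$ be its normal Euler number relative to the vector field $\partial/\partial t$ along the boundary.

In each handle take the two strips $d\times[0,1]$, where $d$ is one of the two diagonals of $D^2$. Place them at height $t=1/2$, and then push the interior of the overpass diagonal up and the interior of the underpass diagonal down. The two strips are now disjoint. Their ends, together with the part of $c_D\times\{1/2\}$ in $\partial B\times I$, form a link in $\partial B\times I$ with diagram $D$. We identify $B\times I$ with $B^4$ so that this link is $L_D$.

\begin{definition}
If $G\subset B^4$ is a properly embedded surface with boundary $L_D$, then $F_G\subset H_D\times I$ is the union of $G$ with these $2k$ strips.
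\end{definition}

The surface $F_G$ has boundary $c_D\times\{1/2\}$, it has no closed components if $G$ has none, and
\begin{equation}\label{eq:chi}
\chi(F_G)=\chi(G)-2k.
\end{equation}
The field $\partial/\partial t$ is nowhere tangent to the strips, and along $L_D$ it gives the blackboard framing. So $e(F_G)$ is the normal Euler number of $G$ relative to the blackboard framing of $D$.

\section{The Gordon--Litherland pairing of a clasp diagram}\label{sec:pairing}

Opening the clasps of $D$ leaves a circle, and each clasp is recorded by a chord lying on one side of it. Span the circle by a disk and attach a band with one full twist along each chord. Bands whose chords lie on the side of the disk pass above it. The result is an orientable surface with boundary $L_D$, and we orient $L_D$ as its boundary.

Let $Q_D$ be the Gordon--Litherland pairing of this surface, which is its symmetrized Seifert form. We regard $Q_D$ as a matrix in the basis given by the bands. The diagonal entries are $\pm2$, according to the handedness of the twist. An off-diagonal entry is $\pm1$ if the endpoints of the two chords alternate around the circle, and is $0$ otherwise. A band with diagonal entry $\pm2$ contributes two crossings of sign $\mp1$, so the writhe of $D$ is $-\tr Q_D$. As usual, $\sigma(L_D)=\sigma(Q_D)$, and $Q_D$ presents the first homology of the double branched cover of $L_D$.

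We use two results of Owens and Strle. Let $G\subset B^4$ be a surface without closed components and with boundary $L$, and let $W$ be the double cover of $B^4$ branched along $G$.
\begin{itemize}
\item \cite[Theorem 2]{os} There is an augmented chain complex of free abelian groups, the \emph{disoriented complex}, with one generator in degree $j$ for each $j$-handle of $G$, whose homology is $\widetilde H_{*+1}(W)$. Its first homology carries a pairing $\lambda_G$ which agrees with the intersection pairing of $W$.
\item \cite[Theorem 3]{os} For any orientation of $L$ we have $\sigma(L)=\sigma(\lambda_G)-\frac12\lk(L,L^G)$, where $L^G$ is a parallel of $L$ on the projection of $G$ to $S^3$. We need this only for ribbon surfaces.
\end{itemize}
In the boundary maps of the disoriented complex, the self-intersections of the projection contribute even coefficients. Modulo 2 it is therefore the ordinary augmented cellular complex of $G$.

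\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
The first equality is \eqref{eq:chi}. Taking the Euler characteristic of the disoriented complex gives
$$\chi(G)-1=b_1(W)-b_2(W)+b_3(W).$$
Since $H_2(G;\zz/2)=0$, the top boundary map is injective modulo 2, so $b_3(W)=0$. By duality $H_1(W,\partial W;\qq)=0$, and hence $b_1(W)\le b_1(\partial W)=\nul Q_D$. This proves the inequality, and shows that $b_2(W)=0$ when equality holds.

Suppose that equality holds and $G$ is ribbon, and write $L=L_D$. Then $\sigma(\lambda_G)=0$, so the signature formula gives $\lk(L,L^G)=-2\sigma(Q_D)$. The surface $G$ is obtained by pushing its ribbon-immersed projection into the ball, so the framing $L^G$ extends to a nowhere zero normal field on $G$. If $L'$ is the blackboard parallel of $L$, then $\lk(L,L')$ is the writhe of $D$. Therefore
\[
\pm e(F_G)=\lk(L,L^G)-\lk(L,L')=\tr Q_D-2\sigma(Q_D).\qedhere
\]
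\end{proof}

\begin{remark}\label{rem:four}
If $Q_D$ is degenerate, its off-diagonal part must have operator norm at least 2. Chords on the same side of the circle do not alternate, so that part is a signed adjacency matrix of a bipartite graph. With at most three vertices its norm is at most $\sqrt2$. So at least four clasps are needed for $F_G$ to improve on Proposition~\ref{prop:three}.
\end{remark}

\section{A clasp diagram with degenerate pairing}\label{sec:example}

Let $T=[1/2]+[1/2]$, let $T'$ be $T$ rotated through a right angle in the plane, and put
$$D_1=\mathcal N(T+T').$$
This is the diagram in Figure~\ref{fig:diagram}. Opening the clasps turns $T$ into two horizontal arcs and $T'$ into two vertical arcs, which close up to a single circle. So $D_1$ is a clasp diagram with four clasps.

The endpoints of the chords occur around the circle in the order $1,2,3,4,2,1,4,3$, and all four bands have the same handedness. Orienting parallel chords coherently, we obtain
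$$Q_{D_1}=\pm\begin{bmatrix}2&0&1&1\\0&2&1&1\\1&1&2&0\\1&1&0&2\end{bmatrix}.$$
The displayed matrix has eigenvalues $4,2,2,0$. Thus $\nul Q_{D_1}=1$ and $\tr Q_{D_1}-2\sigma(Q_{D_1})=\pm2$. The next lemma uses the familiar ribbon move on adjacent pretzel columns with opposite twists.

\begin{lemma}\label{lem:ribbon}
The link $L_{D_1}$ bounds a ribbon surface of Euler characteristic $2$.
\end{lemma}

\begin{proof}
The rational tangles $[1/2]$ and $[-1/2]+[1]$ are isotopic relative to their endpoints. So $T$ is isotopic to $R+[1]$, where $R=[1/2]+[-1/2]$. Attach a band joining the two upper ends of $R$. This turns $R$ into the tangle $[0]$ with the link $\mathcal N(R)$ summed onto its lower arc. Since $\mathcal N(R)$ is the two-component unlink, one band move turns $T$ into $[1]$ together with a split unknot.

Rotating, one band move turns $T'$ into $[-1]$ together with a split unknot. The link $\mathcal N([1]+[-1])$ is the two-component unlink. Hence two band moves turn $L_{D_1}$ into the four-component unlink, and $\chi=4-2=2$.
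\end{proof}

Fix $r$ and $e$ as in Theorem~\ref{thm:closed}. Let $D_r$ be a connected sum of $r$ diagrams, each equal to $D_1$ or to its reflection in a line of the plane. The sums are taken along arcs outside the clasps. This is a clasp diagram with $k=4r$ clasps, and $Q_{D_r}$ is a block sum of $r$ matrices $\pm Q_{D_1}$.

The boundary connected sum of the surfaces from Lemma~\ref{lem:ribbon} and their mirror images is a ribbon surface $G_r$ with
$$\chi(G_r)=r+1=1+\nul Q_{D_r}.$$
By Theorem~\ref{thm:pairing}, each summand contributes $2$ or $-2$ to $e(F_{G_r})$, and reflection changes the sign. We choose the number of reflected summands so that $e(F_{G_r})=e$.

From now on write $(H,c)=(H_{D_r},c_{D_r})$.

\begin{lemma}\label{lem:curve}
The curve system $c$ is connected. Moreover:
\begin{enumerate}
\item the class $[c]\in H_1(H;\zz)$ is nonzero and divisible by $2$;
\item $c$ is not a proper power in $\pi_1(H)$;
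\item $c$ meets the boundary of every essential disk in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:arcs}, each clasp connects its endpoints in the same way as a single crossing. So $T$ connects its endpoints horizontally and $T'$ connects them vertically. Hence $c_{D_1}$ is connected, and so is the connected sum $c$.

Let $x_1,\dots,x_k$ be the basis of $\pi_1(H)$ given by the handles. Every arc of $D_r$ outside the clasps joins two different clasps. By Lemma~\ref{lem:arcs}, $c$ therefore spells a cyclically reduced word in which each letter $x_i$ occurs in exactly two syllables, one $x_i^{\pm3}$ and one $x_i^{\pm1}$. All exponent sums are $\pm2$ or $\pm4$, which gives (1). The syllable $x_1^{\pm3}$ occurs only once, which gives (2).

Part (3) is Whitehead's cut vertex argument \cite{whitehead}. The underlying graph of $D_1$ is the 1-skeleton of a cube with four edges doubled. It is connected and has no loops or cut vertices, and these properties pass to the connected sum $D_r$.

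Suppose that some essential disk misses $c$, and choose one meeting the cocores minimally. If it misses the cocores, its boundary lies in a face of the connected graph $D_r$ and is inessential. Otherwise an outermost subdisk gives an arc in a face of $D_r$ with both ends on the same attaching disk. As there are no loops or cut vertices, this arc cuts off a disk containing no part of the graph. An isotopy across that disk reduces the intersection with the cocores, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handlebody}]
Since $[c]\ne0$, any connected surface bounded by $c$ in $H$ or $H\times I$ is nonorientable, and its genus is $1-\chi$. By Proposition~\ref{prop:three} the least genus in $H$ is $8r$. The surface $F_{G_r}$ has connected boundary and no closed components, so it is connected. By \eqref{eq:chi} it has Euler characteristic $1-7r$.
\end{proof}

\section{Closed surfaces and doubling}\label{sec:double}

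Let $A\subset\partial H$ be an annular neighborhood of $c$. Let $Y$ be a solid torus, and identify $A$ with an annulus in $\partial Y$ whose core bounds a M\"obius band in $Y$. Set
$$N=H\cup_AY.$$
This is an orientable 3-manifold. Since $c$ is nonseparating in $\partial H$, the boundary of $N$ is connected of genus $k=4r$. Let $a$ be a spanning arc of $A$ crossing $c$ once; it is properly embedded in $N$.

Capping the surfaces of Theorem~\ref{thm:handlebody} with the M\"obius band gives closed connected nonorientable surfaces
$$S_0\subset N\quad\text{of genus }8r+1,\qquad F_0\subset N\times I\quad\text{of genus }7r+1.$$They meet $a$ and $a\times I$, respectively, in one point. The M\"obius band in $F_0$ lies at constant height, so $F_0$ has normal Euler number $e$.

\begin{lemma}\label{lem:N}
The manifold $N$ is irreducible and aspherical, its boundary is incompressible, and $\pi_1(N)$ contains no $\zz^2$. Moreover $H_1(N;\zz)\cong\zz/2\oplus\zz^k$ and $H_1(N,\partial N;\zz)\cong\zz/2$.
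\end{lemma}

\begin{proof}
The annulus $A$ is incompressible in the irreducible manifolds $H$ and $Y$, so $N$ is irreducible. It has nonempty boundary, so it is aspherical.

Suppose that $\partial N$ has a compressing disk, and choose one meeting $A$ minimally. The intersection then consists of spanning arcs of $A$. An outermost arc would cut off a disk in $H$ or $Y$ whose boundary crosses $c$ once. This is impossible, since $c$ is null-homologous modulo 2 in both. So the disk lies in $H$ or $Y$ and misses $c$. This contradicts Lemma~\ref{lem:curve}(3) or the corresponding fact for $Y$.

We have $\pi_1(N)=\pi_1(H)*_{c=y^2}\langle y\rangle$, where $y$ is the core of $Y$. By Lemma~\ref{lem:curve}(2), the subgroup $\langle c\rangle$ is malnormal in $\pi_1(H)$. So no nontrivial element fixes a path of length three in the Bass--Serre tree. A subgroup $\zz^2$ cannot fix a vertex, as the vertex groups are free. It would therefore act on a line with nontrivial kernel, which is impossible.

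Finally, $H_1(N)$ is the quotient of $\zz^k\oplus\zz y$ by $[c]-2y$, which is twice a primitive element, and $H_2(N)=0$. Hence $H_1(N)\cong\zz/2\oplus\zz^k$ and $H_1(N,\partial N)\cong H^2(N)\cong\zz/2$.
\end{proof}

For a closed surface $F$, let $\chi_-(F)$ be the sum of $\max(0,-\chi)$ over its components. Compression preserves the mod 2 homology class and does not increase $\chi_-$.

\begin{lemma}\label{lem:inN}
If a closed embedded surface $F\subset N$ has odd intersection number with $a$, then $\chi_-(F)\ge8r-1$.
\end{lemma}

\begin{proof}
After compressions we may assume that $F\cap A$ consists of an odd number of parallel copies of $c$. Discard the components of $F$ that miss $A$. Since $c$ is homotopically nontrivial in both $H$ and $Y$, every component of $F\cap H$ and of $F\cap Y$ has $\chi\le0$. Thus $\chi_-(F)\ge-\chi(F\cap H)$.

Join all but one of the boundary curves of $F\cap H$ in adjacent pairs by annuli in $A$, and push these annuli into $H$. Any closed components so formed have $\chi\le0$, and we discard them. What remains is a surface $S$ bounded by $c$ with $\chi(S)\ge\chi(F\cap H)$. By Proposition~\ref{prop:three}, $\chi(S)\le1-8r$.
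\end{proof}

To pass to a closed manifold we use a standard cut-and-paste argument.

\begin{lemma}\label{lem:paste}
Let $f$ be a generic immersion, without triple points, of a closed surface $F$ in an orientable aspherical 3-manifold. Suppose that each double circle has two preimage circles. Then $f_*[F]$ is represented modulo 2 by an embedded surface $F'$ with $\chi_-(F')\le\chi_-(F)$.
\end{lemma}

\begin{proof}
The target is aspherical and its fundamental group is torsion-free. So spheres and projective planes map to it null-homotopically, and we discard such components whenever they appear.

Suppose that some preimage circle bounds a disk in $F$, and take an innermost such disk. Its image is embedded and meets the rest of $f(F)$ only along one double circle. Compress the other sheet through that circle, using two parallel copies of the disk. This removes a double circle without increasing $\chi_-$.

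We may therefore assume that the preimage circles cut $F$ into pieces with $\chi\le0$. Along each double circle the monodromy of the two sheets is trivial or a half turn. In both cases we can cut and paste along the circle. The result is an embedded surface in the same class and with the same Euler characteristic. All of its components have $\chi\le0$, so $\chi_-$ is unchanged.
\end{proof}

Let $DN=N\cup\overline N$ be the double of $N$, and let $\ell\subset DN$ be the loop obtained by doubling $a$.

\begin{proposition}\label{prop:double}
Every closed connected surface in $DN$ that has odd intersection number with $\ell$ satisfies $\chi\le1-8r$.
\end{proposition}

\begin{proof}
Let $F$ be such a surface, transverse to $\partial N$ and missing the endpoints of $a$. Put $F_+=F\cap N$, and let $F_-\subset N$ be the reflection of $F\cap\overline N$. These are properly embedded surfaces with the same boundary.

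Move $F_-$ slightly so that its boundary is a disjoint parallel copy of $\partial F_+$ and the two surfaces are transverse. Join their boundaries by thin annuli in $\partial N$ and push into the interior. This gives an immersion of $F$ in $N$ whose only singularities are the circles of $F_+\cap F_-$. Its intersection number with $a$ is odd. Lemmas~\ref{lem:paste} and~\ref{lem:inN} give $\chi_-(F)\ge8r-1$.
\end{proof}

The surface $F_0\subset DN\times I$ meets $\ell\times I$ once, so $DN$ is already a counterexample to the conjecture. It remains to remove the unwanted homology and make the manifold hyperbolic.

\section{Dehn filling and hyperbolic examples}\label{sec:filling}

In this section \emph{incompressible} and \emph{$\partial$-incompressible} mean that there is no embedded compressing or $\partial$-compressing disk. Surfaces may be one-sided.

Let $X$ be a compact, orientable, irreducible 3-manifold whose boundary is an incompressible torus. Choose a triangulation of $X$ with one vertex on $\partial X$. Every connected incompressible and $\partial$-incompressible surface with essential boundary curves is isotopic to a normal surface \cite[Chapter 3]{matveev}. Jaco and Sedgwick \cite[Section 3]{js}, extending a theorem of Hatcher \cite{hatcher}, showed that only finitely many slopes bound normal surfaces in such a triangulation. So the boundary slopes of these surfaces form a finite set $\mathcal B(X)$.

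The next proof follows the boundary compression argument that underlies \cite{bw}.

\begin{lemma}\label{lem:filling}
Let $X$ be as above, let $\alpha,\beta$ be a basis of $H_1(\partial X)$, let $\ell$ be a loop in $X$, and let $m\ge1$. Suppose that every closed connected surface in $X$ having odd intersection number with $\ell$ satisfies $\chi\le-m$. Then the same holds in the Dehn filling $X(\alpha+n\beta)$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Identify the slope $p\alpha+q\beta$ with $q/p\in\qq\cup\{\infty\}$, so that the filling slope is $n$. Take $n$ so large that it differs by more than $2(m+1)$ from every rational number in $\mathcal B(X)$.

Suppose that the conclusion fails. Consider closed connected surfaces that have odd intersection number with $\ell$ and meet the filling solid torus in meridian disks. Choose one, $F$, with $\chi(F)$ as large as possible and then with the number $j$ of disks as small as possible. Then $\chi(F)>-m$, so $j\ge1$ by hypothesis. Let $S=F\cap X$, which is connected.

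The surface $S$ is incompressible. Otherwise compress $F$ and keep a component having odd intersection number with $\ell$. This increases $\chi$ unless a sphere is discarded. A discarded sphere must contain one of the meridian disks, so in that case $j$ decreases.

Since $n\notin\mathcal B(X)$, the surface $S$ has a $\partial$-compressing disk. This disk meets $\partial X$ in an arc lying in an annulus of $\partial X\smallsetminus\partial S$. The arc spans the annulus, since otherwise we would obtain a compressing disk for $S$. If $j\ge2$, the arc joins two different meridian disks, and an isotopy of $F$ reduces $j$ by 2. Hence $j=1$. So $S$ has a single boundary curve, of slope $n$, and $\chi(S)\ge-m$.

Now simplify $S$ within $X$. If it is compressible, compress it and keep the component with boundary. If it is incompressible but $\partial$-compressible, then $\partial$-compress it. As before, the arc in $\partial X$ spans the annulus complementary to $\partial S$. So the new boundary is a single essential curve whose intersection number with the old one is $\pm2$. Each step increases $\chi$. After at most $m+1$ steps we therefore reach a surface whose slope lies in $\mathcal B(X)$.

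Two slopes with intersection number $\pm2$ have the same class in $H_1(\partial X;\zz/2)$. So every slope $q/p$ that occurs has $p$ odd, and consecutive slopes $q/p$ and $q'/p'$ differ by $2/|pp'|\le2$. The final slope is thus a rational number within $2(m+1)$ of $n$, a contradiction.
\end{proof}

We control homology with the following observation. Let $X$ be the exterior of a knot $K$ in a closed oriented 3-manifold $M'$. Suppose that a primitive class $\beta\in H_1(\partial X)$ is null-homologous in $X$, and complete it to a basis $\alpha,\beta$. Then for every $n$,
\begin{equation}\label{eq:homology}
H_1\big(X(\alpha+n\beta)\big)\cong H_1(X)/\operatorname{im}H_1(\partial X)\cong H_1(M')/\langle[K]\rangle.
\end{equation}
Such a class $\beta$ exists in the following two cases, where $\mu$ is a meridian and $\nu$ a longitude of $K$.
\begin{enumerate}
\item[(a)] Some homomorphism $H_1(M')\to\zz$ sends $[K]$ to $1$. A dual closed oriented surface then shows that we may take $\beta=\mu$.
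\item[(b)] The class $[K]$ has order two and self-linking $1/2\in\qq/\zz$. Then $2\nu+p\mu$ is null-homologous in $X$ for some odd $p$, and we take this class as $\beta$.
\end{enumerate}

We also use a theorem of Myers \cite[Theorem 1.1]{myers}. In a compact connected orientable 3-manifold with no spherical boundary components, every knot is homotopic to one whose exterior is irreducible, $\partial$-irreducible, atoroidal and anannular.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The surface $S_0$ has odd genus, so it contains a one-sided curve $\gamma$ with orientable complement. Cutting $S_0$ along $\gamma$ gives an integral 2-chain with boundary $2\gamma$. A pushoff of $\gamma$ meets this chain an odd number of times. So $[\gamma]$ generates the torsion subgroup of $H_1(N)$, and it has self-linking $1/2$ in $DN$.

Let $z_0\in H_1(\overline N)$ be the class of the reflection of $\gamma$, and let $z_1,\dots,z_k$ be a basis of a complementary free summand. Represent these classes by disjoint loops in the interior of $\overline N$ that miss $\ell$.

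Starting with $M_{-1}=DN$ and $Z_{-1}=\overline N$, we construct closed manifolds $M_i=N\cup Z_i$ for $i=0,\dots,k$. Each is obtained by surgery on a knot in $Z_{i-1}$ that misses $\ell$ and the loops not yet used. They will have two properties:
\begin{enumerate}
\item[(i)] $H_1(M_i)\cong H_1(DN)/\langle z_0,\dots,z_i\rangle$;
\item[(ii)] every closed connected surface in $M_i$ having odd intersection number with $\ell$ satisfies $\chi\le1-8r$.
\end{enumerate}
For $i=-1$, property (ii) is Proposition~\ref{prop:double}.

Given $M_{i-1}$, apply Myers' theorem in $Z_{i-1}$ to obtain a knot $K$ homotopic to the loop $z_i$. Let $E$ be its exterior in $Z_{i-1}$, and let $X=N\cup E$ be its exterior in $M_{i-1}$. By Lemma~\ref{lem:N}, the surface $\partial N$ is incompressible on both sides, so $X$ is irreducible and $\partial$-irreducible. Since $E$ is anannular, any incompressible torus in $X$ can be isotoped off $\partial N$. It cannot lie in $N$, so it lies in $E$ and is parallel to $\partial X$. Also $X$ is not Seifert fibered, since it has nonempty boundary and contains a closed two-sided incompressible surface of genus $k>1$. By Thurston's theorems \cite{thurston}, the interior of $X$ is hyperbolic, and so are all but finitely many of its Dehn fillings.

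If $i=0$, the knot $K$ falls under case (b). If $i\ge1$, the retraction $DN\to\overline N$ gives a homomorphism $H_1(DN)\to\zz$ sending $z_i$ to $1$ and the other $z_j$ to $0$. It descends to $H_1(M_{i-1})$, so $K$ falls under case (a). Choose $\alpha,\beta$ accordingly, and let $M_i=X(\alpha+n\beta)$ with $n$ large. Then $M_i$ is hyperbolic, (i) follows from \eqref{eq:homology}, and (ii) follows from Lemma~\ref{lem:filling} with $m=8r-1$.

Set $M=M_k$. The classes $z_0,\dots,z_k$ generate $H_1(\overline N)$, so
$$H_1(M)\cong H_1(DN,\overline N)\cong H_1(N,\partial N)\cong\zz/2.$$
Thus $H_2(M;\zz/2)$ has a single nonzero class. The surface $S_0\subset N\subset M$ meets $\ell$ once, so it represents this class.

Any closed connected nonorientable surface in $M$ is one-sided and hence essential. It therefore has odd intersection number with $\ell$, and by (ii) its genus is at least $8r+1$. The surface $S_0$ attains this bound, which proves (1).

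The surface $F_0\subset N\times I\subset M\times I$ is unaffected by the surgeries. It has genus $7r+1$ and normal Euler number $e$, and it meets $\ell\times I$ once, so it is essential. This proves (2).
\end{proof}

\begin{remark}
If a surface in $M\times I$ projects to a generic immersion in $M$, then each double circle has an upper and a lower preimage. By Lemma~\ref{lem:paste}, no surface isotopic to $F_0$ projects to a generic immersion without triple points.
\end{remark}

\end{document}
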